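# Hopping phase of Bose-Einstein condensates in rotating ring-shaped lattices with anisotropic sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hopping phase Θ of a rotating ring of weakly linked condensates whose onsite densities are not circularly symmetric. For vortex-free states of any shape, Θ is exactly a Peierls phase, provided that the enclosed area is averaged over the lines of a current fixed by the density. We evaluate this area, at first order in the rotation frequency, in the Thomas-Fermi limit of the three-dimensional Gross-Pitaevskii equation. For convex wells we prove that it consists of an onsite term plus a line integral along the tunnelling path. For anisotropic harmonic wells this gives an elementary formula, valid for any number of sites $N_c\ge3$ and any chemical potential below the barrier. The known relation between Θ and the angular momentum is recovered for circular sites, but no such relation exists in general. Finally, we show that the two hopping parameters of the multimode model share their phase only when Θ is stationary with respect to the atom number.

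## 1. INTRODUCTION

Painted and projected potentials make it possible to divide a toroidal Bose-Einstein condensate into a ring of weakly linked sites [1, 2]. At large filling, the populations and phases of the sites are well described by multimode models built from stationary Gross-Pitaevskii (GP) states [3]. Nigro, Capuzzi and Jezek [4] extended this description to rotating lattices, where the hopping acquires a phase Θ. For $N_c$ circularly symmetric sites centred at a distance $R$ from the axis they obtained

$$\Theta=-\frac{\langle L_z\rangle}{\hbar}\sin\frac{2\pi}{N_c},\qquad \langle L_z\rangle=m\Omega R^2 .\tag{1}$$

They also observed that (1) fails for elongated sites, and concluded that Θ must then be computed from the rotating localized functions. Later studies of vortices in lattices [5] and supersolids [6] retain the onsite phase of circular sites, and a recent proposal for rotation sensing uses a many-mode model of a toroidal condensate [7]. To our knowledge, no formula for Θ is available for anisotropic interacting sites.

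Two ideas from other fields are relevant. In London theory, the effective area of a superconducting loop equals its magnetic moment per unit circulating current [8]. In the linear Schrödinger equation, tunnelling follows the geodesics of the Agmon metric [9], and a magnetic field adds a phase to the tunnelling amplitude [10, 11]. The linear theory concerns wells that shrink to points. A condensate with large filling occupies a finite volume, with a flow of its own, and the phase must be followed through this volume, across the surface layer and under the barrier.

In this work we carry out that calculation. The main results are the general formula (9) and its explicit form (14)–(15) for harmonic wells. They give the slope of Θ at $\Omega=0$, while the underlying relation (6) also holds at finite rotation.

The paper is organized as follows. Section 2 fixes the model. In section 3 we express Θ as the flux through a mean area, and in section 4 we evaluate that area. Section 5 deals with the phases of the two hopping parameters, and section 6 contains our conclusions. The proof of (9) is given in the Appendix.

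## 2. ROTATING LATTICE AND HOPPING PHASE

The stationary states, normalized to unity, satisfy

$$\Big[-\frac{\hbar^2}{2m}\nabla^2+V+gN|\psi|^2-\Omega\hat L_z\Big]\psi=\mu\psi,\qquad g>0 .\tag{2}$$

We use cylindrical coordinates $(r,\vartheta,z)$ and write $\alpha=\pi/N_c$, with $N_c\ge3$, and $\mathbf a=\hat z\times\mathbf r$. The potential is even in $y$ and invariant under a rotation by $2\alpha$. The gas is enclosed in a shell $0<r_1<r<r_2$, $|z|<z_0$, with Neumann conditions on its walls. These walls can be placed where the density is negligible, and they do not appear in the results of section 4. The cell $W$ is the part $|\vartheta|<\alpha$ of the shell. Its faces $\Sigma_\pm$, at $\vartheta=\pm\alpha$, contain the junctions.

States are labelled by a twist θ, through $\psi(\vartheta+2\alpha)=e^{i\theta}\psi(\vartheta)$. The states $\psi_n$ of the multimode model have $\theta_n=2\pi n/N_c$, and other values correspond to a flux threading the central hole. The model predicts the band [4]

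$$E(\theta)=\text{const}-|K|\cos(\theta+\Theta),\qquad K=|K|e^{i\Theta}=2J+\frac{4F}{N_c},\tag{3}$$

where $J$ and $F$ are the single-particle and interaction-driven hopping parameters.

The current around the ring in the rotating frame is $I=(\hbar N_c)^{-1}\partial E/\partial\theta$. Hence $-\Theta$ is the twist at the bottom of the band, where $I=0$. We adopt this property as the definition of Θ, since it makes sense in the full GP theory.

## 3. THE HOPPING PHASE AS A PEIERLS PHASE

### 3.1. Mean area

Given a positive density ρ with the symmetry of the lattice, let φ minimize $\int_W\rho|\nabla\varphi|^2$ among functions with $\varphi(\vartheta+2\alpha)=\varphi(\vartheta)+1$. Call the minimum $G$, and set $\mathbf h=\rho\nabla\varphi/G$. The Euler-Lagrange equation states that

$$\int_W\mathbf h\cdot\nabla\zeta\,d^3r=c\tag{4}$$

for every function ζ that increases by a constant $c$ from one cell to the next. Thus $\mathbf h$ is a divergence-free current of unit flux around the ring. We define

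$$S[\rho]=\frac12\int_W\mathbf h\cdot\mathbf a\,d^3r .\tag{5}$$

For a current concentrated on one curve, $S$ is the projected area that the curve encloses, divided by $N_c$. In general it is the average of this area over the lines of $\mathbf h$.

Let $\psi=\sqrt\rho\,e^{i\chi}$ be a solution of (2) without zeros in the shell, and let θ be the increment of χ over one cell. Its rotating-frame current

$$\mathbf j=\rho\Big(\frac{\hbar}{m}\nabla\chi-\Omega\mathbf a\Big)$$

is divergence free and tangent to the walls, so that $I=\int_W\mathbf j\cdot\nabla\varphi$. Writing $\rho\nabla\varphi=G\mathbf h$ and using (4) with $\zeta=\chi$, we obtain $I=G(\hbar\theta/m-2\Omega S)$. For the state with $I=0$ this yields

$$\Theta=-\frac{2m\Omega}{\hbar}\,S[\rho].\tag{6}$$

No assumption has been made on the shape of the sites, the barrier height or the interaction strength. Equation (6) is the Peierls formula with a definite contour average, and it is the GP counterpart of the London relation of [8].

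The absence of zeros is guaranteed for small Ω. Indeed, the nonrotating ground state is positive and nondegenerate up to its global phase, so the implicit function theorem gives a smooth branch of states without zeros near $\theta=\Omega=0$. Complex conjugation reverses both θ and Ω. The density of the zero-current state is therefore even in Ω, and

$$\Theta=-\frac{2m\Omega}{\hbar}\,S[\rho_0]+O(\Omega^3),\tag{7}$$

where $\rho_0$ is the nonrotating ground-state density.

### 3.2. Reduction to the junction

Let ρ be even in $y$. Then φ can be taken odd in $y$, so that $\varphi=\pm1/2$ on $\Sigma_\pm$. By the maximum principle, the normal component $h_n$ is a probability density on $\Sigma_+$.

Let $s$ be the minimizer of $\int_W\rho|\nabla s-\mathbf a|^2$ that is odd in $y$, with no condition linking the two faces. The velocity field of a cell disconnected from its neighbours is $\Omega\nabla s$. Since φ is an admissible variation of $s$, we have $\int_W\mathbf h\cdot(\mathbf a-\nabla s)=0$. The divergence theorem then turns (5) into

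$$S=\int_{\Sigma_+}s\,h_n\,d^2r .\tag{8}$$

The hopping phase is thus fixed by the onsite phase at the junction, weighted with the current that crosses it.

## 4. THE THOMAS-FERMI LIMIT

### 4.1. Convex wells

We now evaluate $S[\rho_0]$ for $\hbar\to0$ at fixed $V$ and μ. In this limit the healing length is small compared with the sites and the barriers. We make two assumptions.

(i) In $W$, the potential is the restriction of a smooth function on $\mathbb R^3$ with uniformly positive Hessian. The Thomas-Fermi (TF) region $\mathcal B=\{V<\mu\}$ is nonempty and its closure lies inside $W$.

(ii) Let $d(\mathbf r)$ be the distance from $\mathcal B$ in the Agmon metric $\sqrt{2m(V-\mu)_+}\,|d\mathbf l|$. The minimum $d_J$ of $d$ on $\partial W$ is attained only at an interior point $\mathbf r_J$ of $\Sigma_+$ and at its mirror image. The minimizing path γ from $\mathcal B$ to $\mathbf r_J$ is unique.

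The path γ is the instanton, that is, a trajectory in the inverted potential which starts from rest at a point $\mathbf p\in\partial\mathcal B$. It is a smooth arc, normal to $\partial\mathcal B$ at $\mathbf p$.

Let $s_{\rm TF}$ be the minimizer of $\int_{\mathcal B}(\mu-V)|\nabla s-\mathbf a|^2$ that is odd in $y$. We prove in the Appendix that, under (i) and (ii),

$$\boxed{\ \lim_{\hbar\to0}S[\rho_0]=S_{\rm TF}\equiv s_{\rm TF}(\mathbf p)+\int_\gamma\mathbf a\cdot d\mathbf l\ }\tag{9}$$

The first term is the phase accumulated by the irrotational flow inside the site. The second is the Peierls integral along the tunnelling path. The surface layer, where both the TF and the WKB descriptions fail, does not contribute.

If the well is symmetric about a vertical axis through $(R,0,0)$, then $s_{\rm TF}=Ry$, and γ lies in the vertical plane through that axis which is normal to $\Sigma_+$. Equation (9) gives

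$$S_{\rm TF}=S_0\equiv R^2\sin\alpha\cos\alpha ,$$

and (7) reduces to (1).

### 4.2. Anisotropic harmonic wells

Let the potential in the cell be

$$V=\frac m2\big(\omega_x^2x'^2+\omega_y^2y^2+\omega_z^2z^2\big),\qquad x'=x-R,$$

so that $x$ is the radial direction of the site. We take $0<\mu<\mu_b$, where $\mu_b$ is the minimum of $V$ on the junction plane. The onsite flow is the well-known quadrupolar one [12, 4],

$$s_{\rm TF}=Ry+\epsilon_0x'y,\qquad \epsilon_0=\frac{\omega_y^2-\omega_x^2}{\omega_y^2+\omega_x^2}.\tag{10}$$

With $(x_i)=(x',y,z)$, the Agmon distance is

$$d=\max_{\tau\ge0}\Big[\frac m2\sum_i\omega_ix_i^2\tanh\omega_i\tau-\mu\tau\Big].\tag{11}$$

To verify (11), note that it vanishes on $\mathcal B$. Outside $\mathcal B$, the maximizing τ is the unique root of $\frac m2\sum_i\omega_i^2x_i^2/\cosh^2\omega_i\tau=\mu$. Hence $\partial_id=m\omega_ix_i\tanh\omega_i\tau$ and $|\nabla d|^2=2m(V-\mu)$. The gradient lines are $x_i(t)=x_i(0)\cosh\omega_it$, and they start on $\partial\mathcal B$.

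The function (11) is strictly convex outside $\overline{\mathcal B}$. Assumption (ii) therefore holds whenever the walls avoid the set $\{d\le d_J\}$.

The junction point has $z=0$ and coordinates $x'_J=r_J\cos\alpha-R$, $y_J=r_J\sin\alpha$. Requiring $\nabla d$ to be normal to $\Sigma_+$ there gives

$$r_J=\frac{\eta R\cos\alpha}{\eta\cos^2\alpha+\sin^2\alpha},\qquad \eta=\frac{\omega_x\tanh\omega_x\tau}{\omega_y\tanh\omega_y\tau}.\tag{12}$$

The tunnelling time τ is related to the chemical potential by

$$\mu=\frac m2\Big[\frac{\omega_x^2x_J'^2}{\cosh^2\omega_x\tau}+\frac{\omega_y^2y_J^2}{\cosh^2\omega_y\tau}\Big].\tag{13}$$

As τ runs from 0 to ∞, μ runs from $\mu_b$ to 0.

Along γ we have $x'=x'_p\cosh\omega_xt$ and $y=y_p\cosh\omega_yt$, with $0\le t\le\tau$. Moreover, $\mathbf a\cdot d\mathbf l=R\,dy+x'dy-y\,dx'$. With $\kappa=2\omega_x\omega_y/(\omega_x^2+\omega_y^2)$, an elementary integration gives

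$$\int_\gamma(x'dy-y\,dx')=\frac{x'_py_p}{\epsilon_0}\big[\cosh\omega_x\tau\cosh\omega_y\tau-1-\kappa\sinh\omega_x\tau\sinh\omega_y\tau\big].$$

Adding $R(y_J-y_p)$ and $s_{\rm TF}(\mathbf p)$, and using $1-\epsilon_0^2=\kappa^2$, we arrive at

$$\boxed{\ S_{\rm TF}=y_J\,\big[R+\epsilon(\tau)\,x'_J\big]\ }\tag{14}$$

where

$$\epsilon(\tau)=\frac1{\epsilon_0}\Big[1-\kappa\tanh\omega_x\tau\,\tanh\omega_y\tau-\frac{\kappa^2}{\cosh\omega_x\tau\,\cosh\omega_y\tau}\Big].\tag{15}$$

For $\omega_x=\omega_y$ one has $\epsilon(\tau)=0$. Equations (12)–(15) determine the slope of Θ from the trap parameters and μ alone.

### 4.3. Limiting cases

For condensates that almost touch ($\tau\to0$), we find $\eta=\omega_x^2/\omega_y^2$. For condensates much smaller than their separation ($\tau\to\infty$), we find $\eta=\omega_x/\omega_y$. In both limits $\epsilon=(1-\eta)/(1+\eta)$, and (14) becomes

$$\frac{S_{\rm TF}}{S_0}=\Gamma(\eta)\equiv\frac{\eta^2\,[(1+\eta)\cos^2\alpha+2\sin^2\alpha]}{(1+\eta)\,(\eta\cos^2\alpha+\sin^2\alpha)^2}.\tag{16}$$

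The logarithmic derivative of this function is

$$\frac{\Gamma'}{\Gamma}=\frac{2\sin^2\alpha}{\eta(\eta\cos^2\alpha+\sin^2\alpha)}-\frac{2\sin^2\alpha}{(1+\eta)[(1+\eta)\cos^2\alpha+2\sin^2\alpha]}>0 .$$

Thus Γ increases from 0 to $1/\cos^2\alpha$, with $\Gamma(1)=1$. This has two consequences.

First, no formula involving only the angular momentum of the sites and $N_c$ can replace (1). For $\mu\to0$ that angular momentum tends to $m\Omega R^2$ whatever the anisotropy, whereas $S_{\rm TF}/S_0$ can take any value in $(0,1/\cos^2\alpha)$.

Second, for $\omega_x\ne\omega_y$ the two limits differ, so Θ depends on the atom number in a fixed trap. For four sites with $\omega_y=2\omega_x$, the ratio $S_{\rm TF}/S_0$ changes from $14/27$ to $26/125$ as the wells are filled. In these limits (1) overestimates $|\Theta|$ by factors of about 2 and 5.

### 4.4. Comparison with a published value

In either limit, η can be eliminated between (12) and (16). This leaves a formula that involves only two lengths,

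$$\Theta\simeq-\frac{2m\Omega}{\hbar}\,r_J^2\sin\alpha\;\frac{R(1+\sin^2\alpha)-r_J\cos\alpha}{R\cos\alpha-r_J\cos2\alpha}.\tag{17}$$

For their eight-site lattice rotating at $\Omega/\omega_r=2/70$, the authors of [4] report positions corresponding to $R=5.345$ and $r_J=4.378$, in units of $\sqrt{\hbar/m\omega_r}$. Their GP calculation gives $\Theta=-0.474$. The circular-site expression $-m\Omega R^2\sin2\alpha/\hbar$ gives $-0.577$, and their homogeneous-flow estimate gives $-0.51$. Equation (17) gives $-0.474$, with no adjustable parameter.

That trap is not harmonic and is not in either limit. We therefore use (17) here only as an estimate, and the agreement to three digits is probably in part fortuitous.

## 5. THE PHASES OF THE TWO HOPPING PARAMETERS

In [4] the phases defined by $J=-|J|e^{i\theta_J}$ and $F=|F|e^{i\theta_F}$ were identified with each other. The dependence of Θ on the atom number shows that this cannot be exact.

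Let $E_n$ be the energy per particle of $\psi_n$, and $e_n$ its single-particle part. The localized functions are $w_k=N_c^{-1/2}\sum_n\psi_ne^{-ik\theta_n}$, and $J$ is minus the matrix element of the single-particle Hamiltonian between $w_0$ and $w_1$. That Hamiltonian does not connect different $\psi_n$. Together with (3), this gives

$$J=-\frac1{N_c}\sum_ne_ne^{-i\theta_n},\qquad K=-\frac2{N_c}\sum_nE_ne^{-i\theta_n}.$$

Since $E_n$ is a stationary value of the GP functional, $g\,\partial_gE_n$ equals the interaction energy $E_n-e_n$. Hence, within the nearest-neighbour model (3),

$$2J=K-g\,\partial_gK,\qquad F=\frac{N_c}{4}\,g\,\partial_gK .$$

Writing $\lambda=g\,\partial_g\ln|K|$ and $\Theta_g=g\,\partial_g\Theta$, we obtain

$$\mathrm{Im}(J^*F)=\frac{N_c}{8}|K|^2\,\Theta_g .$$

For $\lambda>1$, which is the case of a negative $J$ at rest, it follows that

$$\tan(\theta_J-\theta_F)=\frac{\Theta_g}{\lambda(\lambda-1)+\Theta_g^2}.\tag{18}$$

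The two phases coincide exactly when Θ is stationary with respect to $gN$. By section 4.3, this cannot hold at all fillings for anisotropic harmonic wells in the TF regime. The difference is small when $|K|$ grows rapidly with the filling, which is consistent with the numerical agreement found in [4].

## 6. SUMMARY AND CONCLUDING REMARKS

We have shown that the hopping phase of a rotating ring lattice is the Peierls flux through a mean area determined by the density. In the TF limit of convex three-dimensional wells, this area is the sum of an onsite term and an instanton term. For harmonic wells it is an elementary function, which contains the circular-site relation (1) as a special case. Anisotropy can change Θ by a large factor, makes it depend on the atom number, and separates the phases of $J$ and $F$.

Two limitations should be noted. Equation (6) requires a zero-current state without vortices in the shell, and vortices do enter along the junctions as the rotation increases [5]. Equation (9) concerns the slope of Θ at $\Omega=0$, and we have not proved that the cubic remainder in (7) stays negligible in the TF limit when Θ is of order one.

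## Appendix: Proof of the Thomas-Fermi formula

We set $m=1$ and absorb $gN$ into the ground state ψ, which leaves $S$ unchanged. We write

$$\rho=\psi^2=e^{-2v},\qquad U=V-\mu+\psi^2,\qquad \mathcal L=\nabla^2-2\nabla v\cdot\nabla .$$

Then $-\frac12\hbar^2\nabla^2\psi+U\psi=0$, and the function $s$ in (8) solves

$$\mathcal Ls=-2\nabla v\cdot\mathbf a\ \text{ in }W,\qquad \partial_ns=\mathbf a\cdot\mathbf n\ \text{ on }\partial W .$$

The boundary datum vanishes on the walls. Below, $o(1)$ refers to $\hbar\to0$, and $c,C$ are positive constants independent of ħ and of the parameter δ.

We use two standard facts. Comparison on small balls gives $\psi^2\to(\mu-V)_+$ uniformly. Harnack and gradient estimates on balls of radius ħ give $\hbar|\nabla v|\le C$.

### A.1. Decay and concentration of the current

We first record an estimate of Agmon type [9]. Let $Q\subset W$ be a region where $V\ge\mu+\delta$. Let $f$ be Lipschitz, with $|\nabla f|^2\le2(V-\mu)_+$, and constant near any wall that $Q$ touches. Suppose that $u\ge0$ solves $-\frac12\hbar^2\nabla^2u+Uu=0$ in $Q$, with Neumann conditions on $\partial Q\cap\partial W$. If

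$$u\le e^{-(f-o(1))/\hbar}\tag{A.1}$$

on the rest of $\partial Q$, then (A.1) holds throughout $Q$. To see this, reflect $f$ evenly across the faces, mollify it, and multiply it by a factor slightly below one. Since $U\ge V-\mu$, the resulting exponential is a supersolution for small ħ, and the maximum principle applies.

Choose $d_1>d_J$ below the minimum of $d$ on the walls, and put $\Phi=\min(d,d_1)$. Apply (A.1) to ψ on $\{V>\mu+\delta\}$, with $f=\Phi-\max_{V=\mu+\delta}d$, and let $\delta\to0$. This gives $\hbar v\ge\Phi-o(1)$.

Conversely, $\hbar^2|\nabla v|^2=2U+\hbar^2\nabla^2v$, and the last term tends to zero as a distribution. Every uniform limit of $\hbar v$ therefore has squared gradient at most $2(V-\mu)_+$. It also vanishes on $\mathcal B$, so it is at most $d$. Thus

$$\Phi-o(1)\le\hbar v\le d+o(1).\tag{A.2}$$

Restrict the integral defining $G$ to an arbitrarily thin fixed neighbourhood of $\mathcal B$, γ and the mirror image of γ. This set meets both faces, where $\varphi=\pm1/2$. The trace and Poincaré inequalities, together with (A.2), give $G\ge e^{-(2d_J+o(1))/\hbar}$.

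Since φ is bounded and $\mathcal L\varphi=0$, we also have $|\nabla\varphi|\le C/\hbar$. Hence $h_n\le e^{-2(\Phi-d_J-o(1))/\hbar}$ on $\Sigma_+$, and the probability density $h_n$ concentrates at $\mathbf r_J$. By (8), it remains to bound $s$ uniformly and to evaluate it near $\mathbf r_J$.

### A.2. Direction of the density gradient in the surface layer

Fix $\delta_1>0$ such that the convex set $B=\{V<\mu+\delta_1\}$ has its closure in $W$. Let $\tilde\psi$ be the positive solution of the GP equation in $B$, with the same μ, that vanishes on $\partial B$. By comparison $\tilde\psi\le\psi$, and $\tilde\psi^2\to(\mu-V)_+$ as before.

The function $\tilde v=-\ln\tilde\psi$ solves

$$\nabla^2\tilde v=|\nabla\tilde v|^2-\frac2{\hbar^2}\big(V-\mu+e^{-2\tilde v}\big).$$

The right-hand side is jointly concave in $(\mathbf r,\tilde v)$ and increasing in $\tilde v$. The domain is smooth with positive curvatures, and $\tilde\psi$ has a nonzero normal derivative on its boundary. Under these conditions Korevaar's concavity principle [13] states that $\tilde v$ is convex.

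The difference $u=\psi-\tilde\psi$ solves

$$\Big[-\tfrac12\hbar^2\nabla^2+V-\mu+\tilde\psi^2\Big]u+(\psi\tilde\psi+\psi^2)u=0 .$$

The bracketed operator is nonnegative in $B$, because it annihilates $\tilde\psi>0$. Multiply by $\xi^2u$, where ξ is a cutoff supported in $B$ and equal to one on $\{V\le\mu+\delta_1/2\}$. Using $0\le u\le\psi$ and (A.2), we find

$$\int\xi^2\psi^2u^2\le\frac{\hbar^2}2\int|\nabla\xi|^2\psi^2\le e^{-2c/\hbar}.$$

For sufficiently small $\delta_0$, (A.2) also gives $\psi\ge e^{-c/(4\hbar)}$ on $\{V\le\mu+2\delta_0\}$, with the same $c$. Interior estimates then show that $u/\psi$ and $\nabla u/\psi$ are exponentially small on $\{V\le\mu+\delta_0\}$. Hence $\nabla v-\nabla\tilde v\to0$ uniformly there.

Let $\mathbf r$ lie in the layer $|V-\mu|\le\delta_0$, and put $\boldsymbol\nu=\nabla V/|\nabla V|$ at that point. Fix a small ϱ and take $\delta_0\ll\varrho$. The ball of radius ϱ centred at $\mathbf r-2\varrho\boldsymbol\nu$ then lies in $\{V\le\mu-2\delta_0\}$, where $\tilde v<\tilde v(\mathbf r)$ for small ħ.

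By convexity, $\nabla\tilde v(\mathbf r)\cdot(\mathbf r'-\mathbf r)\le0$ for every $\mathbf r'$ in this ball. Maximizing over $\mathbf r'$ gives $2\boldsymbol\nu\cdot\nabla\tilde v\ge|\nabla\tilde v|$, and therefore

$$2\boldsymbol\nu\cdot\nabla v\ge|\nabla v|-1 .\tag{A.3}$$

From now on $\delta_0$ is fixed.

### A.3. Comparison functions

For $0<\delta\le\delta_0$, define $b_\delta=e^{M\delta}-e^{-M(V-\mu)}$ on the layer $\Lambda_\delta=\{\mu-\delta<V<\mu+\delta_0\}$. This function is positive and vanishes on the inner boundary. By (A.3), for a large fixed $M$,

$$-\mathcal Lb_\delta=Me^{-M(V-\mu)}\big[M|\nabla V|^2-\nabla^2V+2\nabla v\cdot\nabla V\big]\ge c\,(1+|\nabla v|).\tag{A.4}$$

Under the barrier we use $v$ itself. Wherever $V\ge\mu+\delta$,

$$-\mathcal L(\hbar v)=\hbar|\nabla v|^2+\frac{2U}\hbar\ge2\sqrt\delta\,|\nabla v|+\frac\delta\hbar .\tag{A.5}$$

The function $\hbar v+1$ is positive and bounded, and its normal derivative vanishes on $\partial W$.

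Finally, $\vartheta^2$ has outward derivative at least $c$ on the faces and zero on the walls. It satisfies $|\mathcal L\vartheta^2|\le C(1+|\nabla v|)$.

### A.4. The phase up to the edge of the site

Minimality gives $\int_W\rho|\nabla s-\mathbf a|^2\le C$. On compact subsets of $\mathcal B$ the equation for $s$ is uniformly elliptic. Since $s$ is odd in $y$, the De Giorgi-Nash estimate gives locally uniform convergence along subsequences.

Any limit $s_*$ has finite TF energy and satisfies

$$\int_{\mathcal B}(\mu-V)(\nabla s_*-\mathbf a)\cdot\nabla\zeta=0$$

for every smooth ζ. Indeed, the region $\{V>\mu-\delta\}$ contributes at most $C_\zeta(\int_{V>\mu-\delta}\rho)^{1/2}$ to the weak equation for $s$. Smooth functions are dense in the energy space, by dilation of the convex set $\mathcal B$. Hence $s_*=s_{\rm TF}$.

Energy solutions of $\nabla\cdot[\omega(\nabla s-\mathbf a)]=0$ are smooth up to a smooth boundary on which the smooth weight ω vanishes with nonzero gradient [14, theorem 1.1]. We may therefore extend $s_{\rm TF}$ to a $C^2$ function on $\overline W$.

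We next bound $s$. Let $M_1$ and $M_2$ be the maxima of $|s|$ on $\{V=\mu+\delta_0/2\}$ and on $\{V\ge\mu+\delta_0/2\}\cap\overline W$, respectively. Comparison with a suitable combination of $\vartheta^2$ and $\hbar v+1$, using (A.5), gives $M_2\le M_1+C$.

In $\Lambda_{\delta_0}$, $s$ is bounded on the inner boundary, and (A.4) gives

$$|s|\le C+Cb_{\delta_0}+M_2\,\frac{b_{\delta_0}}{\max b_{\delta_0}} .$$

Hence $M_1\le C+qM_2$ with a fixed $q<1$. The two inequalities imply $|s|\le C$ in $W$.

In $\Lambda_\delta$ we have $|\mathcal L(s-s_{\rm TF})|\le C(1+|\nabla v|)$. The difference $s-s_{\rm TF}$ is $o(1)$ on the inner boundary. It is bounded on the outer boundary, where $b_\delta\ge c$. Thus (A.4) gives $|s-s_{\rm TF}|\le o(1)+Cb_\delta$, and in particular

$$|s-s_{\rm TF}|\le C\delta+o(1)\quad\text{on }\{V=\mu+\delta\}.\tag{A.6}$$

### A.5. The phase along the instanton

Near γ define the smooth function

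$$s_\gamma(\mathbf r)=s_{\rm TF}(\mathbf p)+\int_{\mathbf p}^{\mathbf q}\mathbf a\cdot d\mathbf l+\mathbf a(\mathbf q)\cdot(\mathbf r-\mathbf q).$$

Here $\mathbf q$ is the point nearest to $\mathbf r$ on a slight smooth extension of γ, and the integral runs along the curve. Then $\nabla s_\gamma=\mathbf a$ on γ, and $s_\gamma(\mathbf r_J)=S_{\rm TF}$.

For small δ consider the tube

$$T=\{\mathbf r\in W:\ \mathrm{dist}(\mathbf r,\gamma)<\delta,\ V>\mu+\delta\}.$$

Its boundary consists of a base on $\{V=\mu+\delta\}$, a lateral surface, and an end on $\Sigma_+$. The difference $s-s_\gamma$ has the following properties.

- In $T$, $|\mathcal L(s-s_\gamma)|\le C+C\delta|\nabla v|$, because $|\nabla s_\gamma-\mathbf a|\le C\delta$.
- On the end, $|\partial_n(s-s_\gamma)|\le C\delta$, for the same reason.
- On the base, which lies within $C\delta$ of $\mathbf p$, (A.6) gives $|s-s_\gamma|\le C\delta+o(1)$.
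- On the lateral surface, $|s-s_\gamma|\le C$.

Let $k$ solve $\mathcal Lk=0$ in $T$, with $k=1$ on the lateral surface, $k=0$ on the base, and $\partial_nk=0$ on the end. For small ħ, (A.5) and the maximum principle give

$$|s-s_\gamma|\le C\delta+o(1)+C\delta\,\vartheta^2+C'\sqrt\delta\,(\hbar v+1)+Ck ,\tag{A.7}$$

where $C'$ is a sufficiently large constant.

It remains to show that $k$ is negligible near $\mathbf r_J$. The function $k\psi$ solves the linear equation of section A.1. By (A.2), we may apply (A.1) with

$$f(\mathbf r)=\min_{\mathbf r'}\big[\Phi(\mathbf r')+d(\mathbf r',\mathbf r)\big],$$

where $\mathbf r'$ runs over the lateral surface and $d(\cdot,\cdot)$ is the Agmon distance between two points.

The lateral surface is compact and disjoint from γ. Since γ is the only minimizing path and $d_1>d_J$, we have $f(\mathbf r_J)>d_J$. Consequently $k\le e^{-(f-d-o(1))/\hbar}\to0$ uniformly in a neighbourhood of $\mathbf r_J$.

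Inserting (A.7) into (8), and using the bound on $s$ and the concentration of $h_n$, we obtain

$$\limsup_{\hbar\to0}|S-S_{\rm TF}|\le C\sqrt\delta .$$

Letting $\delta\to0$ proves (9).
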